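\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\df}{def}

\title[Extensions between simple modules]{Extensions between Simple Modules of Symmetric Groups and the Conjectures of Doty--Erdmann--Nakano and Hemmer}
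\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider two simple modules of a symmetric group in odd characteristic $p$, labelled by partitions with at most $h$ rows. We prove that every extension between them is a module over the commutant of $\GL_h$ in tensor space, with no restriction on $h$. We deduce that the Schur functor preserves $\Ext^1$ between them when $h\leq p$, and we show that this fails for $h=p+1$ for every $p\geq5$. This disproves the conjecture of Doty, Erdmann and Nakano on the Ext-quiver of symmetric groups, as well as Hemmer's row removal conjecture. The results extend to Hecke algebras of type $A$ and apply to $\GL_n(q)$ in non-defining characteristic.
\end{abstract}

\keywords{Symmetric group; Hecke algebra; Ext-quiver; Schur functor; crystal graph}
\subjclass[2020]{20C30; 20C08; 20G43; 20C33}
\maketitle

\section{Introduction}

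Over a field of characteristic $p>0$, the simple modules $D^\lambda$ of the symmetric group $\Sy_n$ are indexed by the $p$-regular partitions of $n$. Each is the image under the Schur functor of a simple polynomial representation $L^\lambda$ of $\GL_n$. We twist this functor by the sign, so that the highest weight of $L^\lambda$ is the conjugate partition $\lambda'$. There is an induced injection
\begin{equation}\label{eq:compare}
\Ext^1(L^\lambda,L^\mu)\hookrightarrow \Ext^1(D^\lambda,D^\mu).
\end{equation}
For $p>2$, Kleshchev and Sheth \cite{KS} proved that it is bijective when $\lambda$ and $\mu$ have fewer than $p$ rows. It has been conjectured to be bijective for all $\lambda$ and $\mu$, see Doty--Erdmann--Nakano \cite{DEN}. The Ext-quiver of $\Sy_n$ would then be a full subquiver of that of $\GL_n$.

Hemmer \cite{Hem} proposed a weaker statement which involves only symmetric groups. Write $\bar\lambda$ for $\lambda$ with its first column removed. His conjecture says that if $p>2$ and $\lambda$, $\mu$ have the same number of rows, then there is an injection
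\begin{equation}\label{eq:hemmer}
\Ext^1(D^\lambda,D^\mu)\hookrightarrow \Ext^1(D^{\bar\lambda},D^{\bar\mu}).
\end{equation}
(He uses restricted labels, so that our columns are his rows.) He proved this for fewer than $p$ rows. Both conjectures imply the Kleshchev--Martin conjecture that $D^\lambda$ has no self-extension. After the partial results of \cite{GKM,Mor}, the latter was recently proved in \cite{KMproof}. To our knowledge the two stronger statements have remained open.

The same questions arise for the Hecke algebra $\cH_n$ of $\Sy_n$ over a field of characteristic $\ell\geq0$, with the quantum characteristic $e$ in place of $p$. For the group algebra one has $e=\ell=p$. In this setting \eqref{eq:compare} measures how much of the principal series of the finite group $\GL_n(q)$ is seen by its Hecke algebra. Dudas and Jacon \cite{DJ} used this algebra to show that Alvis--Curtis duality permutes the simple modules of that series by the Mullineux involution. Here we go from simple modules to the extensions between them.

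Let $\mathcal T_{n,h}$ be the quotient of $\cH_n$ by the ideal generated by the antisymmetrizer $y_{h+1}$ of $\Sy_{h+1}$, with $\mathcal T_{n,h}=\cH_n$ if $h\geq n$. It is the commutant of quantum $\GL_h$ in the $n$-th tensor power of its natural module \cite{DPS,Har}. Our first result holds for all pairs of simple modules and in every characteristic, see Theorem~\ref{thm:height}.

\begin{Theorem}\label{thm:A}
Assume that $e\geq3$. Let $\lambda$ and $\mu$ be $e$-regular partitions of $n$ with at most $h$ rows. Then every extension of $D^\lambda$ by $D^\mu$ is a $\mathcal T_{n,h}$-module. In other words,
\[
\Ext^1_{\cH_n}(D^\lambda,D^\mu)=\Ext^1_{\mathcal T_{n,h}}(D^\lambda,D^\mu).
\]
\end{Theorem}

When $h+1<e$ the element $y_{h+1}$ is a non-zero multiple of an idempotent and the statement is formal. For larger $h$ it has square zero. The case $h=p-1$ for symmetric groups is a form of the theorem of Kleshchev and Sheth.

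Our second result gives the exact number of rows up to which the two conjectures hold when $e\geq5$ and $\ell>0$, see Theorems~\ref{thm:erows} and~\ref{thm:counter}.

\begin{Theorem}\label{thm:B}\leavevmode
\begin{itemize}
\item[(i)] Assume that $e\geq3$ and that $\lambda$, $\mu$ are $e$-regular with at most $e$ rows. Then \eqref{eq:compare} is bijective. If they have the same number of rows, then \eqref{eq:hemmer} holds.
\item[(ii)] Assume that $e\geq5$ and $\ell>0$. Let $N$ be a positive multiple of $e\ell$, and consider the following partitions with $e+1$ rows:
\[
\lambda=(N+e,\,e,\,1^{e-1}),\qquad \mu=(N+e-1,\,e+1,\,1^{e-1}).
\]
Then $\Ext^1(D^\lambda,D^\mu)\neq0$, whereas $\Ext^1(L^\lambda,L^\mu)=0$ and $\Ext^1(D^{\bar\lambda},D^{\bar\mu})=0$.
\end{itemize}
\end{Theorem}

Thus both conjectures are false for every prime $p\geq5$. For example, they fail for $\Sy_{39}$ in characteristic $5$, with $\lambda=(30,5,1^4)$ and $\mu=(29,6,1^4)$. We do not decide them for $p=3$.

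The proof of Theorem~\ref{thm:A} begins with reductions by maximal divided powers of the branching functors. Such reductions were applied to self-extensions in \cite{GKM}, and Morotti \cite{Mor} showed that a minimal counterexample to the Kleshchev--Martin conjecture has normal nodes of only one residue. We reach a similar situation, and then induce upwards to obtain a second vanishing property. Together, the two properties contradict Steinberg's tensor product theorem. The counterexamples start from the branching and the extensions of two-row modules, known for symmetric groups by \cite{She,KS}. We make no use of \cite{KMproof}.

Section~\ref{sec:prelim} collects what we need on branching functors and on the Schur functor. Theorem~\ref{thm:A} is proved in Section~\ref{sec:height}. Section~\ref{sec:compare} contains the proof of Theorem~\ref{thm:B} and its consequences for $\GL_n(q)$.

\section{Hecke algebras and the Schur functor}\label{sec:prelim}

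\subsection{Notation}
Let $k$ be a field of characteristic $\ell\geq0$ and let $q\in k^\times$. All simple modules considered below are absolutely simple, so we may take $k$ algebraically closed. For $c\in\mathbb Z$ set $[c]=(q^c-1)/(q-1)$ if $q\neq1$, and $[c]=c$ if $q=1$. We write $e$ for the least positive integer with $[e]=0$, and \emph{we assume throughout that $3\leq e<\infty$}. In particular $q\neq-1$. Put $I=\mathbb Z/e\mathbb Z$.

The Hecke algebra $\cH_n$ has generators $T_1,\dots,T_{n-1}$, subject to the braid relations and to $(T_r-q)(T_r+1)=0$. All modules are finite-dimensional. We refer to \cite{Mat} for the general theory. We denote by $S^\lambda$ the Dipper--James Specht module, so that $S^{(n)}$ is trivial. If $\lambda$ is $e$-regular, meaning that no positive part is repeated $e$ times, then $S^\lambda$ has a simple head $D^\lambda$, of multiplicity one. The anti-involution fixing each $T_r$ defines a duality $M\mapsto M^*$ which fixes the simple modules. The number of rows of $\lambda$ is written $\hh(\lambda)$.

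The Jucys--Murphy elements are defined by $L_1=0$ and $qL_{r+1}=T_rL_rT_r+T_r$. The second relation is equivalent to
\begin{equation}\label{eq:JM}
L_{r+1}(T_r-q+1)=T_rL_r+1.
\end{equation}
They commute, and their joint eigenvalues on a module $M$ have the form $([i_1],\dots,[i_n])$ with $i_r\in I$. We call $(i_1,\dots,i_n)$ a \emph{residue sequence} of $M$. The residue of a node $(a,b)$ is $b-a\in I$, and the residue sequences of $S^\lambda$ are those of the standard $\lambda$-tableaux. The set of residue sequences of a module is stable under exchanging $i_r$ and $i_{r+1}$ whenever $i_r-i_{r+1}\neq\pm1$.

Let $\alpha_i$, $i\in I$, be the simple roots of $\widehat{\mathfrak{sl}}_e$, let $\delta=\sum_i\alpha_i$, and let $\Lambda_0$ be the basic weight. The \emph{content} of a residue sequence is $\sum_r\alpha_{i_r}$, and the content of a partition is that of its standard tableaux. For each $\beta$ there is a central idempotent $1_\beta$, possibly zero, which projects onto the part of content $\beta$ of any module. The \emph{defect} of a non-zero module of content $\beta$ is the non-negative integer
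\[
\df(\beta)=(\Lambda_0,\beta)-\tfrac12(\beta,\beta).
\]

\begin{Lemma}\label{lem:rankone}
Let $Z$ be a subspace of an $\cH_n$-module which is stable under $T_r$, $L_r$ and $L_{r+1}$. If the only eigenvalue of $L_r$ on $Z$ is $[c]$ and the only eigenvalue of $L_{r+1}$ is $[c-1]$, then $T_r$ acts on $Z$ as $-1$.
\end{Lemma}

\begin{proof}
Take a common eigenvector $v$ of $L_r$ and $L_{r+1}$ in a subquotient of $Z$ which is simple for the three operators. By \eqref{eq:JM} we have $L_{r+1}T_rv\in[c]T_rv+kv$. Since $[c]$ is not an eigenvalue of $L_{r+1}$, this forces $T_rv\in kv$. If $T_rv=qv$ then $[c-1]=[c+1]$, which is impossible for $e\geq3$. Hence $-1$ is the only eigenvalue of $T_r$ on $Z$. Finally $T_r$ is diagonalizable because $q\neq-1$.
\end{proof}

\subsection{Branching functors}
Restriction and induction decompose as $\Res=\bigoplus_iE_i$ and $\Ind=\bigoplus_iF_i$, where $E_i$ subtracts $\alpha_i$ from the content and $F_i$ adds it. The functors $E_i$ and $F_i$ are exact and biadjoint, and they commute with the duality. They have divided powers, with $E_i^a\simeq(E_i^{(a)})^{\oplus a!}$ and $F_i^a\simeq(F_i^{(a)})^{\oplus a!}$. For a simple module $D$, let $\varepsilon_i(D)$ and $\varphi_i(D)$ be the largest integers $a$ such that $E_i^aD\neq0$ and $F_i^aD\neq0$ respectively. We use the following facts from \cite{Kle,Bru,Ari} and \cite[Sections~5 and~7]{CR}.

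\begin{itemize}
\item[(B1)] For $i\neq j$, the modules $E_iF_jM$ and $F_jE_iM$ have the same composition factors, with multiplicities.
\item[(B2)] If $D$ is simple of content $\beta$, then $\varphi_i(D)-\varepsilon_i(D)=(\Lambda_0-\beta,\alpha_i)$. The modules $E_i^{(\varepsilon_i(D))}D$ and $F_i^{(\varphi_i(D))}D$ are simple.
\item[(B3)] Suppose that $M$ has content $\beta$ and $E_iM=0$. Set $b=(\Lambda_0-\beta,\alpha_i)$. Then $E_iF_i^aM\simeq(F_i^{a-1}M)^{\oplus a(b-a+1)}$ for $1\leq a\leq b$.
\item[(B4)] Read the addable and removable $i$-nodes of an $e$-regular partition $\lambda$ from top to bottom, as a word in $A$ and $R$. Delete subwords $AR$ repeatedly. The result is $R^{\varepsilon}A^{\varphi}$, with $\varepsilon=\varepsilon_i(D^\lambda)$ and $\varphi=\varphi_i(D^\lambda)$. If $\varepsilon>0$, then $E_iD^\lambda$ has simple head and simple socle, both labelled by $\lambda$ with the last surviving $R$ removed. If $\varphi>0$, the same holds for $F_iD^\lambda$, with the first surviving $A$ added.
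\end{itemize}

Statement (B3) follows by induction on $a$ from the $\mathfrak{sl}_2$-relation between the functors $E_iF_i$ and $F_iE_i$. We also recall that $\Res S^\lambda$ is filtered by the Specht modules obtained by removing one node from $\lambda$, each occurring once \cite{Jos}.

\subsection{The Schur functor}
For a composition $\mathbf a$ of $n$ with Young subgroup $\Sy_{\mathbf a}$, put
\[
y_{\mathbf a}=\sum_{w\in\Sy_{\mathbf a}}(-q)^{-l(w)}T_w,
\]
where $l$ is the length function. For $r\leq n$ we abbreviate $y_{(r,1^{n-r})}$ to $y_r$, and we set $y_0=1$. Fix a large integer $m$ and let $\mathbf a$ run over the compositions of $n$ with $m$ non-negative parts. Then $\cS_n=\End_{\cH_n}(\bigoplus_{\mathbf a}y_{\mathbf a}\cH_n)$ is the $q$-Schur algebra. Its modules are the polynomial representations of degree $n$ of quantum $\GL_m$, and their category does not depend on $m\geq n$. The module $\bigoplus_{\mathbf a}y_{\mathbf a}\cH_n$ is the tensor space $V^{\otimes n}$. Our reference for this material is \cite{Don}.

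Write $X_{\mathbf a}$ for the weight spaces of an $\cS_n$-module $X$. Let $\Delta^\lambda$ and $L^\lambda$ be the Weyl module and the simple module of highest weight $\lambda'$. The Schur functor $fX=X_{(1^n)}$ is exact and satisfies $f\Delta^\lambda\simeq S^\lambda$. Moreover $fL^\lambda\simeq D^\lambda$ if $\lambda$ is $e$-regular, and $fL^\lambda=0$ otherwise. All extension groups between the modules $L^\lambda$ are taken over $\cS_n$.

For an $\cH_n$-module $M$ we define
\[
\widetilde M=\bigoplus_{\mathbf a}y_{\mathbf a}M.
\]
Since $\cH_n$ is self-injective, every homomorphism $y_{\mathbf a}\cH_n\to y_{\mathbf b}\cH_n$ is a left multiplication. This makes $\widetilde M$ an $\cS_n$-module with $f\widetilde M=M$. The maps $M\twoheadrightarrow y_{\mathbf a}M\hookrightarrow M$ are given by elements of $\cS_n$, so $\widetilde M$ has no non-zero submodule or quotient killed by $f$. These properties characterize $\widetilde M$ as the intermediate extension of $M$. In particular $\widetilde{D^\lambda}\simeq L^\lambda$. An embedding of $M$ in a free module induces an embedding of $\widetilde M$ in a sum of copies of $V^{\otimes n}$.

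\begin{Lemma}\label{lem:lift}
Let $\lambda$ and $\mu$ be $e$-regular, and let $M$ be a non-split extension with head $D^\lambda$ and socle $D^\mu$. Then $\widetilde M$ has head $L^\lambda$ and socle $L^\mu$, and none of its other composition factors has an $e$-regular label. The map \eqref{eq:compare} is injective, and the class of $M$ is in its image if and only if $\widetilde M$ has length two.
\end{Lemma}

\begin{proof}
The first assertion follows from the exactness of $f$ and the properties of $\widetilde M$. An extension $X$ of $L^\lambda$ by $L^\mu$ has no composition factor killed by $f$, hence $X\simeq\widetilde{fX}$. This gives the second assertion.
\end{proof}

We need one case of Steinberg's tensor product theorem \cite[Section~3.2]{Don}. Suppose that $\nu$ is a partition of $n$ obtained from an $e$-regular partition $\nu^\circ$ by adjoining $e$ parts equal to $1$. Then $L^\nu$ is the tensor product of $L^{\nu^\circ}$ with the Frobenius twist of the natural module. The weights of the second factor are the permutations of $(e,0,\dots,0)$. Consequently
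\begin{equation}\label{eq:steinberg}
(L^\nu)_{(1^{n-e},e)}\simeq D^{\nu^\circ}\qquad\text{as $\cH_{n-e}$-modules.}
\end{equation}

\subsection{Removing the first column}
Let $W_rX$ be the sum of the weight spaces $X_{\mathbf a}$ with $a_1=r$. It is a polynomial representation of degree $n-r$ in the remaining $m-1$ variables. The functor $W_r$ is exact and sends $V^{\otimes n}$ to a sum of copies of the tensor space of degree $n-r$. By the Levi truncation theorem \cite[Section~4.2]{Don},
\begin{equation}\label{eq:levi}
W_rL^\kappa\simeq L^{\bar\kappa}\ \text{ if }\hh(\kappa)=r,\qquad W_rL^\kappa=0\ \text{ if }\hh(\kappa)<r.
\end{equation}
Assume that $a_1\leq r$ for all weights $\mathbf a$ of $X$. Then a highest weight vector of $W_rX$ is a highest weight vector of $X$. Furthermore, by the triangular decomposition, a submodule $Y$ of $W_rX$ generates a submodule $Y'$ of $X$ with $W_rY'=Y$.

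Part (i) of the next lemma is due to Hemmer \cite{Hem} for $q=1$.

\begin{Lemma}\label{lem:column}\leavevmode
\begin{itemize}
\item[(i)] If $\hh(\lambda)=\hh(\mu)$, then $\Ext^1(L^\lambda,L^\mu)$ embeds in $\Ext^1(L^{\bar\lambda},L^{\bar\mu})$.
\item[(ii)] If $\xi$ and $\kappa$ are $e$-regular partitions of $n+1$ and $n$ with $\hh(\xi)=\hh(\kappa)$, then $[\Res D^\xi:D^\kappa]=[\Res D^{\bar\xi}:D^{\bar\kappa}]$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $r$ be the common number of rows. For (i), let $X$ be an extension of $L^\lambda$ by $L^\mu$. If $W_rX$ splits, a complement of $L^{\bar\mu}$ in it generates a complement of $L^\mu$ in $X$.

For (ii), consider the exact functor on polynomial representations which keeps the weights with last coordinate $1$. It corresponds to $\Res$ under $f$ and commutes with $W_r$. The labels of the composition factors of its value on $L^\xi$ have at most $r$ rows, so the claim follows from \eqref{eq:levi}.
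\end{proof}

\section{The height of an extension}\label{sec:height}

\subsection{Height and branching}

\begin{Definition}
The \emph{height} $\hh(M)$ of a non-zero $\cH_n$-module $M$ is the largest $r\leq n$ such that $y_rM\neq0$. We set $\hh(0)=0$.
\end{Definition}

Equivalently, $\hh(M)$ is the largest first coordinate of a weight of $\widetilde M$. Therefore $\hh(D^\lambda)=\hh(\lambda)$, and the $\mathcal T_{n,h}$-modules are the modules of height at most $h$. Height does not increase on passing to a subquotient or on restriction. It is preserved by the duality, which fixes each $y_r$.

\begin{Lemma}\label{lem:induce}
Let $M$ be a non-zero $\cH_n$-module, let $j\in I$ and let $h\geq\hh(M)$.
\begin{itemize}
\item[(i)] We have $\hh(F_jM)\leq h+1$. If $j\neq-h$ in $I$, then $\hh(F_jM)\leq h$.
\item[(ii)] If $h=\hh(M)$, then $\hh(F_{-h}M)=h+1$. In particular $F_{-h}M\neq0$.
\end{itemize}
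\end{Lemma}

\begin{proof}
(i) Let $\cO=k[[t-q]]$, with fraction field $K$, and let $\cH_n^{\cO}$ be the Hecke algebra over $\cO$ with parameter $t$. It is split semisimple over $K$. Let $J$ be the ideal generated by $y_{h+1}$, or zero if $h\geq n$. In Murphy's cellular basis built on the elements $y_\kappa$, the vectors attached to the partitions with $\kappa_1>h$ span an ideal. This ideal contains $y_{h+1}$ and is contained in $J$, so it equals $J$. Hence $B=\cH_n^{\cO}/J$ is free over $\cO$. The simple constituents of $K\otimes B$ are the Specht modules with at most $h$ rows.

The idempotents $1_\beta$ lift to central idempotents over $\cO$, and so does the definition of $F_j$. Then $F_jB$ is a lattice whose constituents over $K$ are obtained by adding a $j$-node to a partition with at most $h$ rows. They have at most $h+1$ rows, and at most $h$ unless $j$ is the residue $-h$ of the node $(h+1,1)$. This proves the bounds for $F_j(k\otimes B)$. They follow for $F_jM$, since $M$ is a quotient of a sum of copies of $k\otimes B$.

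(ii) We have $\Ind M=\bigoplus_{s=1}^{n+1}T_s\cdots T_n\otimes M$. Choose $v\in M$ with $y_hv\neq0$. As $y_h$ commutes with $T_{h+1},\dots,T_n$, we get
\[
y_{h+1}(T_{h+1}\cdots T_n\otimes v)=\sum_{s=1}^{h+1}(-q)^{s-h-1}\,T_s\cdots T_n\otimes y_hv\neq0.
\]
So some summand $F_jM$ has height greater than $h$, and (i) identifies it.
\end{proof}

\subsection{The last $e$ residues}
In the following statement $1_{\beta-\delta}$ is the central idempotent of $\cH_{n-e}$. It commutes with $T_r$ and $L_r$ for $r>n-e$.

\begin{Proposition}\label{prop:local}
Let $n\geq e$, let $i\in I$, and let $M$ be an $\cH_n$-module of content $\beta$. Suppose that $E_jM=0$ for all $j\neq i$, and that $E_{i-1}E_iM=0$. Then
\[
y_{(1^{n-e},e)}\,1_{\beta-\delta}M=0.
\]
\end{Proposition}

\begin{proof}
Put $Z=1_{\beta-\delta}M$. The last $e$ entries of a residue sequence occurring in $Z$ form an ordering of $I$. View $I$ as a cycle with edges $\{j,j+1\}$, and orient each edge from its earlier to its later vertex in this ordering. Any other ordering compatible with the orientation is reached by exchanging consecutive entries which are not neighbours in the cycle. It therefore also ends a residue sequence of $M$.

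Any sink can be placed last, so $i$ is the only sink. If the edge $\{i-2,i-1\}$ pointed to $i-1$, some compatible ordering would end with $(i-1,i)$. This is excluded, so that edge points to $i-2$. Since $i-2$ is not a sink, the next edge points to $i-3$, and so on around the cycle. The ordering is thus
\[
(i-1,\,i-2,\,\dots,\,i+1,\,i).
\]
By Lemma~\ref{lem:rankone}, each $T_r$ with $n-e<r<n$ acts on $Z$ as $-1$. Hence $y_{(1^{n-e},e)}$ acts by $\sum_{w\in\Sy_e}q^{-l(w)}=q^{-e(e-1)/2}[1][2]\cdots[e]=0$.
\end{proof}

\subsection{Modules of length two}
Let $\hh_0(M)$ be the largest height of a composition factor of $M$. We call $M$ \emph{exceptional} if it has length two and $\hh(M)>\hh_0(M)$. An exceptional module is non-split, so it has a well-defined content. Its dual is again exceptional. Theorem~\ref{thm:A} is equivalent to the following statement.

\begin{Theorem}\label{thm:height}
There is no exceptional module.
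\end{Theorem}

We first record what happens under a maximal divided power.

\begin{Lemma}\label{lem:descend}
Let $M$ be exceptional of content $\beta$, and put $h=\hh_0(M)$. Suppose that $E_jM\neq0$. Let $a$ be maximal with $E_j^aM\neq0$, and set $M_0=E_j^{(a)}M$.
\begin{itemize}
\item[(i)] The defect of $M_0$ is at most that of $M$. It is strictly smaller if $F_jM\neq0$.
\item[(ii)] If $M_0$ is not exceptional, then $j=-h$ in $I$ and $\hh(M)=h+1$.
\end{itemize}
\end{Lemma}

\begin{proof}
Replacing $M$ by its dual if necessary, we may assume that its head $D$ satisfies $\varepsilon_j(D)=a$. By (B2), the value of $\varphi_j$ on the composition factors of $M$ is also largest at $D$. Moreover
\[
\df(\beta-a\alpha_j)=\df(\beta)-a\big((\Lambda_0-\beta,\alpha_j)+a\big)=\df(\beta)-a\,\varphi_j(D).
\]
This proves (i).

By (B2), the module $M_0$ has length at most two, and its composition factors have height at most $h$. If it is not exceptional, then $\hh(M_0)\leq h$. The composite of the counit $F_j^aE_j^aM\to M$ with $M\to D$ is adjoint to the non-zero map $E_j^aM\to E_j^aD$. Since $M$ has simple head, the counit is surjective. Therefore $h<\hh(M)\leq\hh(F_j^aM_0)$.

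Lemma~\ref{lem:induce}(i) now forces $j=-h$. The same lemma gives $\hh(F_jM_0)\leq h+1$. Further applications of $F_j$ preserve this bound, because $j\neq-(h+1)$. Hence $\hh(M)=h+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Suppose that exceptional modules exist. Among those of minimal defect, choose an $\cH_n$-module $M$ with $n$ minimal. Let $\beta$ be its content. Put $h=\hh_0(M)$, and let $i=-h\in I$.

\smallskip
\emph{Step 1: $E_jM=0$ for $j\neq i$, and $\hh(M)=h+1$.}
Let $j$ be such that $E_jM\neq0$. There is at least one such $j$. By minimality and Lemma~\ref{lem:descend}(i), the corresponding module $M_0$ is not exceptional. Both claims follow from Lemma~\ref{lem:descend}(ii). Note also that $F_iM\neq0$, by Lemma~\ref{lem:induce}(ii) applied to a composition factor of height $h$.

\smallskip
\emph{Step 2: $E_{i-1}E_iM=0$.}
Take $j=i-1=-(h+1)$ and $b=(\Lambda_0-\beta,\alpha_j)$. Since $E_jM=0$, both composition factors of $M$ have $\varphi_j=b$. Lemma~\ref{lem:induce}(ii) gives $\hh(F_jM)=h+2$, so in particular $b\geq1$. Consider
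\[
M_1=F_j^{(b)}M.
\]
By (B2) it has length two, and it has the same defect as $M$. Since $j\neq-h$, Lemma~\ref{lem:induce}(i) applied to the composition factors of $M$ shows that $\hh_0(M_1)\leq h$. By (B3), the module $F_jM$ is a direct summand of $E_j^{b-1}F_j^bM$, and so $\hh(M_1)\geq h+2$. Thus $M_1$ is exceptional of minimal defect, and
\[
\hh(M_1)\geq\hh_0(M_1)+2.
\]
If $E_iM_1$ and $F_iM_1$ were both non-zero, the two parts of Lemma~\ref{lem:descend} would contradict this inequality. So one of them vanishes.

By (B3), the module $E_j^bM_1$ is a non-zero sum of copies of $M$. Then (B1) and $F_iM\neq0$ give $F_iM_1\neq0$. Hence $E_iM_1=0$, and (B1) yields $F_j^bE_iM=0$. Every composition factor $C$ of $E_iM$ therefore has $\varphi_j(C)\leq b-1$. On the other hand $(\alpha_i,\alpha_j)=-1$ because $e\geq3$, so $\varphi_j(C)-\varepsilon_j(C)=b-1$ by (B2). It follows that $\varepsilon_j(C)=0$, as required.

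\smallskip
\emph{Step 3: a composition factor of $\widetilde M$.}
The conclusions of Steps 1 and 2 also hold for $M^*$. We may thus assume that the socle $D^\mu$ of $M$ has $\hh(\mu)=h$. Put $r=h+1$, the largest first coordinate of a weight of $\widetilde M$.

Choose a simple submodule $L^\tau$ of $W_r\widetilde M$. As $W_r\widetilde M$ embeds in a sum of tensor spaces, $\tau$ is $e$-regular. A highest weight vector of $L^\tau$ is a highest weight vector of $\widetilde M$. Its weight is $\nu'$, where $\nu$ is the partition with $r$ rows such that $\bar\nu=\tau$. It generates a non-zero quotient of $\Delta^\nu$ inside $\widetilde M$, and this submodule contains the socle $L^\mu$. Consequently $\mu'\trianglelefteq\nu'$, and $D^\mu$ is a composition factor of $S^\nu$. In particular $\nu$ has content $\beta$.

Let $c$ be the number of parts of $\nu$ equal to $1$. The module $L^\nu$ is a composition factor of $\widetilde M$, and it is neither the head nor the socle since $\hh(\nu)>h$. So $\nu$ is not $e$-regular, by Lemma~\ref{lem:lift}. As $\bar\nu$ is $e$-regular, we get $c\geq e$. Since $\mu$ is $e$-regular and $\mu'\trianglelefteq\nu'$, we also have
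\[
2h-(e-1)\leq\mu'_1+\mu'_2\leq\nu'_1+\nu'_2=2h+2-c.
\]
Thus $c\leq e+1$. Deleting $e$ parts equal to $1$ from $\nu$ therefore leaves an $e$-regular partition $\nu^\circ$, of content $\beta-\delta$.

\smallskip
\emph{Step 4: the contradiction.}
By \eqref{eq:steinberg}, the $\cH_{n-e}$-module $\widetilde M_{(1^{n-e},e)}=y_{(1^{n-e},e)}M$ has $D^{\nu^\circ}$ as a composition factor. Hence it is not killed by $1_{\beta-\delta}$. In view of Steps 1 and 2, this contradicts Proposition~\ref{prop:local}.
\end{proof}

\begin{Remark}
The assumption $e\geq3$ is necessary. For $e=2$ the regular module of $\cH_2$ is a self-extension of $D^{(2)}$, and it has height $2$.
\end{Remark}

\section{Comparison with general linear groups}\label{sec:compare}

\subsection{Partitions with at most $e$ rows}

\begin{Theorem}\label{thm:erows}
Let $\lambda$ and $\mu$ be $e$-regular partitions of $n$ with at most $e$ rows.
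\begin{itemize}
\item[(i)] The map \eqref{eq:compare} is bijective.
\item[(ii)] Unless $\lambda$ strictly dominates $\mu$, we have $\Ext^1(D^\lambda,D^\mu)\simeq\Hom(\rad S^\lambda,D^\mu)$.
\item[(iii)] If $\hh(\lambda)=\hh(\mu)$, then $\Ext^1(D^\lambda,D^\mu)$ embeds in $\Ext^1(D^{\bar\lambda},D^{\bar\mu})$.
\end{itemize}
\end{Theorem}

\begin{proof}
(i) Let $M$ be a non-split extension with head $D^\lambda$ and socle $D^\mu$. By Theorem~\ref{thm:height}, the labels of the composition factors of $\widetilde M$ have at most $e$ rows. The only such partitions which are not $e$-regular are the rectangles $(a^e)$. By Lemma~\ref{lem:lift}, this proves (i) when $e$ does not divide $n$.

Now let $n=ae$ and $\nu=(a^e)$, and suppose for a contradiction that $L^\nu$ occurs in $\widetilde M$. Then $\nu'=(e^a)$ is the largest weight of $\widetilde M$. A vector of this weight generates a quotient of $\Delta^\nu$, which is a proper submodule of $\widetilde M$ containing the socle. Applying $f$ gives a surjection $S^\nu\to D^\mu$. Since $y_{\nu'}M^*\neq0$, the same argument applies to $M^*$ and gives a surjection $S^\nu\to D^\lambda$.

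Let $i$ be the residue of $a$. We have $\Res S^\nu=E_iS^\nu\simeq S^\kappa$, where $\kappa=(a^{e-1},a-1)$ is $e$-regular. So $\Res D^\mu=E_iD^\mu$ is a quotient of $S^\kappa$. By (B4) its socle is isomorphic to its head $D^\kappa$, which has multiplicity one in $S^\kappa$. Hence $\Res D^\mu\simeq D^\kappa$, and $D^\mu$ is the head of $F_iD^\kappa$. The same holds for $D^\lambda$, so $\lambda=\mu$.

Thus $\Res M=E_iM$ is a self-extension of $D^\kappa$. It splits by the case already treated, because simple modules of a $q$-Schur algebra have no self-extensions. Write $\Res M=D^\kappa\otimes k^2$. The element $L_n$ commutes with $\cH_{n-1}$, so it acts through an endomorphism of $k^2$.

The highest removable node of $\kappa$ has residue $i+1$. By (B4) there is a non-zero $v\in D^\kappa$ with $L_{n-1}v=[i+1]v$. The subspace $E_{i+1}E_iM\oplus E_iE_{i+1}M$ is stable under $T_{n-1}$, and its second summand is zero. By Lemma~\ref{lem:rankone}, the generator $T_{n-1}$ acts as $-1$ on it. Then $L_n$ acts on $v\otimes k^2$ by $q^{-1}([i+1]-1)=[i]$. Hence $L_n$ acts on all of $M$ by the scalar $[i]$, and \eqref{eq:JM} becomes
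\[
T_{n-1}\big([i]-L_{n-1}\big)=q^i\qquad\text{on }M.
\]
So $T_{n-1}$ acts as an element of $\cH_{n-1}$, and the splitting of $\Res M$ is a splitting of $M$. This is the desired contradiction.

(ii) Under the assumption, $\Ext^1(L^\lambda,L^\mu)\simeq\Hom(\rad\Delta^\lambda,L^\mu)$. We have injections
\[
\Hom(\rad\Delta^\lambda,L^\mu)\hookrightarrow\Hom(\rad S^\lambda,D^\mu)\hookrightarrow\Ext^1(D^\lambda,D^\mu),
\]
and the outer terms have the same dimension by (i).

(iii) Combine (i), Lemma~\ref{lem:column}(i) and the injection \eqref{eq:compare} for $\bar\lambda$ and $\bar\mu$.
\end{proof}

\subsection{Partitions with $e+1$ rows}
In this subsection $e\geq5$ and $\ell>0$, and $N$ is a positive multiple of $e\ell$. Put $n=N+3e-1$. We consider the following partitions with $e+1$ rows, together with the result of removing their first column:
\begin{align*}
\xi&=(N+e,\,e+1,\,1^{e-1}), & \bar\xi&=(N+e-1,\,e),\\
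\lambda&=(N+e,\,e,\,1^{e-1}), & \bar\lambda&=(N+e-1,\,e-1),\\
\mu&=(N+e-1,\,e+1,\,1^{e-1}), & \bar\mu&=(N+e-2,\,e),\\
\nu&=(N+2e-1,\,1^{e}), & \bar\nu&=(N+2e-2).
\end{align*}
The partition $\xi$ has size $n+1$, while $\lambda$, $\mu$ and $\nu$ have size $n$. All eight are $e$-regular except for $\nu$. We shall see that $D^{\bar\nu}$ lies between $D^{\bar\mu}$ and $D^{\bar\lambda}$ in a uniserial module. After the column is added, the Schur functor kills this middle factor.

\begin{Lemma}\label{lem:tworow}
In the Grothendieck group,
\[
[\Res D^{\bar\xi}]=2[D^{\bar\lambda}]+2[D^{\bar\nu}]+[D^{\bar\mu}].
\]
Moreover $\Ext^1(D^{\bar\lambda},D^{\bar\mu})=0$.
\end{Lemma}

\begin{proof}
We use James's decomposition numbers for two-row partitions \cite[Theorem~20.6]{Jam}, see also \cite[Section~3.4]{Don}, in the following range. Let $(a,b)$ be a partition with $b\leq e$, let $1\leq y\leq b$, and assume that $x=a-b+1+2y$ is at least $e\ell$. Then $[S^{(a,b)}:D^{(a+y,b-y)}]$ is $1$ if
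\[
y<e\ \text{ and }\ x\equiv y\ (\mathrm{mod}\ e),\qquad\text{or}\qquad y=e\ \text{ and }\ \lfloor x/e\rfloor\equiv1\ (\mathrm{mod}\ \ell),
\]
and it is $0$ otherwise.

For $\bar\xi$ we have $x=N+2y$, and there is no solution. For $\bar\lambda$ we have $x=N+1+2y$, with the solution $y=e-1$. For $\bar\mu$ we have $x=N-1+2y$, with the solutions $y=1$ and $y=e$. Therefore
\[
S^{\bar\xi}=D^{\bar\xi},\qquad
[S^{\bar\lambda}]=[D^{\bar\lambda}]+[D^{\bar\nu}],\qquad
[S^{\bar\mu}]=[D^{\bar\mu}]+[D^{\bar\lambda}]+[D^{\bar\nu}].
\]
The module $\Res D^{\bar\xi}$ is filtered by $S^{\bar\lambda}$ and $S^{\bar\mu}$, which gives the first claim.

Both removable nodes of $\bar\xi$ have residue $-2$. By (B4), the head and the socle of $\Res D^{\bar\xi}$ are isomorphic to $D^{\bar\lambda}$. So $S^{\bar\mu}$ is not a quotient, and it must be the submodule in the filtration. It then has head $D^{\bar\mu}$, socle $D^{\bar\lambda}$ and length three. Hence it is uniserial with $D^{\bar\nu}$ in the middle, and $\Hom(\rad S^{\bar\mu},D^{\bar\lambda})=0$. The second claim follows from Theorem~\ref{thm:erows}(ii) and duality.
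\end{proof}

\begin{Lemma}\label{lem:tableau}
The sequence $(0,1,2,\dots,n)$ is not a residue sequence of $S^\xi$.
\end{Lemma}

\begin{proof}
Suppose that there is a standard $\xi$-tableau in which each entry $s$ has residue $s-1$. Let $r\in\{3,5\}$, let $s$ be the entry of the node $(r,1)$, and let $b_r$ be the number of entries in row $2$ which are smaller than $s$. Since $r<e+1$, both $s-1$ and $s+1$ are entries of the tableau. Their residues are $-r$ and $2-r$.

If $s\pm1$ were below row $2$, it would occupy the node $(r\pm1,1)$, whose residue is $1-r\mp1$. This is not the required residue. So $s-1$ and $s+1$ lie in the first two rows. They are not in the same row, for they would then be adjacent and their residues would differ by $1$. Hence one of them lies in row $2$. If it is $s-1$, then $b_r-2\equiv-r$. If it is $s+1$, then $b_r-1\equiv2-r$. We obtain
\[
b_3\equiv-1\text{ or }0,\qquad b_5\equiv-3\text{ or }-2\pmod e.
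\]
Now $1\leq b_3\leq b_5\leq e+1$. The first congruence gives $b_3\geq e-1$, so $b_5\in\{e-1,e,e+1\}$. For $e\geq5$ this contradicts the second congruence.
\end{proof}

\begin{Theorem}\label{thm:counter}
We have $\Ext^1(D^\lambda,D^\mu)\neq0$, whereas $\Ext^1(D^{\bar\lambda},D^{\bar\mu})$ and $\Ext^1(L^\lambda,L^\mu)$ are zero.
\end{Theorem}

\begin{proof}
The first vanishing is in Lemma~\ref{lem:tworow}. The second follows from it through the injections
\[
\Ext^1(L^\lambda,L^\mu)\hookrightarrow\Ext^1(L^{\bar\lambda},L^{\bar\mu})\hookrightarrow\Ext^1(D^{\bar\lambda},D^{\bar\mu}).
\]

For the non-vanishing we study $X=\Res D^\xi$. All addable and removable nodes of $\xi$ have residue $-1$ or $0$. The word for $-1$ is $RRAA$, in rows $1,2,3,e+2$. The word for $0$ is $AAR$, in rows $1,2,e+1$. By (B4) we get:
\begin{itemize}
\item $X=E_{-1}D^\xi$ is self-dual, with head and socle $D^\lambda$;
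\item $F_jD^\xi=0$ for $j\neq0,-1$;
\item $F_0D^\xi\simeq D^{\xi^+}$, where $\xi^+=(N+e+1,e+1,1^{e-1})$.
\end{itemize}
The word of $\xi^+$ for the residue $-1$ is $RAA$, so $E_{-1}D^{\xi^+}$ is simple. Using (B1) we conclude that
\begin{equation}\label{eq:FX}
F_0X\text{ is simple},\qquad F_jX=0\ \text{ for }j\neq0,-1.
\end{equation}

Let $D^\kappa$ be a composition factor of $X$, and put $h=\hh(\kappa)$, so that $1\leq h\leq e+1$. By Lemma~\ref{lem:induce}(ii) we have $F_{-h}D^\kappa\neq0$. Then \eqref{eq:FX} leaves three possibilities.
\begin{itemize}
\item \emph{$h=1$.} Then $D^\kappa$ is trivial. Since $n\equiv-1\pmod e$, the sequence $(0,1,\dots,n)$ is a residue sequence of $D^\xi$. This is excluded by Lemma~\ref{lem:tableau}.
\item \emph{$h=e$.} Then $F_0D^\kappa\neq0$. By \eqref{eq:FX} there is at most one such composition factor, counted with multiplicity.
\item \emph{$h=e+1$.} The multiplicity is given by Lemmas~\ref{lem:column}(ii) and~\ref{lem:tworow}. Since $\nu$ is not $e$-regular, we find $D^\lambda$ twice, $D^\mu$ once, and nothing else.
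\end{itemize}

The composition factors of $\rad X/\soc X$ are therefore $D^\mu$ and at most one other simple module, not isomorphic to $D^\mu$. This subquotient is self-dual, and a non-split extension of two distinct self-dual simple modules is not self-dual. So it is semisimple, and $D^\mu$ is a quotient of $\rad X$. As $X$ has simple head $D^\lambda$, the corresponding quotient of $X$ is a non-split extension of $D^\lambda$ by $D^\mu$.
\end{proof}

\begin{Remark}
Positive characteristic enters only through the factor $D^{\bar\nu}$ of $S^{\bar\mu}$. The condition $e\geq5$ enters only through Lemma~\ref{lem:tableau}. Theorem~\ref{thm:counter} does not disprove the formula of Theorem~\ref{thm:erows}(ii) for arbitrary $e$-regular partitions, and we do not know whether that formula holds in general.
\end{Remark}

\subsection{Finite general linear groups}
Let $q$ be a prime power, let $\ell$ be a prime not dividing $q$, and assume that the order $e$ of $q$ modulo $\ell$ is at least $3$. Let $G=\GL_n(q)$, with Borel subgroup $B$. As $\ell\nmid|B|$, the module $k[G/B]$ is projective. Its endomorphism algebra is $\cH_n$. Its simple quotients form the unipotent principal series. As in \cite{DJ}, we denote them by $S(\lambda)$ for $\lambda$ $e$-regular, so that $\Hom_G(k[G/B],S(\lambda))\simeq D^\lambda$. By \cite{DJ}, the permutation $\mathsf d_G$ induced by Alvis--Curtis duality satisfies $\mathsf d_GS(\lambda)\simeq S(\mathsf M_e(\lambda))$, where $\mathsf M_e$ is the Mullineux involution.

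\begin{Corollary}
If $\lambda$ and $\mu$ are $e$-regular with at most $e$ rows, then $\Ext^1_{kG}(S(\lambda),S(\mu))\simeq\Ext^1(D^\lambda,D^\mu)$ and
\[
\dim\Ext^1_{kG}\big(\mathsf d_GS(\lambda),\mathsf d_GS(\mu)\big)\leq\dim\Ext^1_{kG}\big(S(\lambda),S(\mu)\big).
\]
For the partitions of Theorem~\ref{thm:counter} we have $\Ext^1_{kG}(S(\lambda),S(\mu))=0$, although $\Ext^1(D^\lambda,D^\mu)\neq0$.
\end{Corollary}

\begin{proof}
The quotient of $kG$ by the annihilator of $k[G/B]$ is Morita equivalent to $\cS_n$, with $S(\lambda)$ corresponding to $L^\lambda$ \cite{Tak,BDK}. A non-split extension with head $S(\lambda)$ is a quotient of the projective module $k[G/B]$. Hence $\Ext^1_{kG}(S(\lambda),S(\mu))\simeq\Ext^1(L^\lambda,L^\mu)$ for all $e$-regular $\lambda$ and $\mu$. The first and last assertions now follow from Theorems~\ref{thm:erows} and~\ref{thm:counter}.

The involution $\mathsf M_e$ is induced by an automorphism of $\cH_n$, so it preserves the dimension of $\Ext^1(D^\lambda,D^\mu)$. The inequality then follows from \eqref{eq:compare} applied to $\mathsf M_e(\lambda)$ and $\mathsf M_e(\mu)$.
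\end{proof}

\end{document}
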